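# The smooth structure set of $\mathbb{OP}^2\times D^{4m}$ from the integrality of the $\hat A$-genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mandal and Sarkar's computation of the relative smooth structure set of $\mathbb{OP}^2\times D^{4m}$, including their explicit generators. One application of the integrality of the $\hat A$-genus yields an equation that fixes the free generators, and the parity of the same equation determines the torsion. We also obtain a closed formula for the image of the surgery obstruction.

## 1. The theorem

Let $P=\mathbb{OP}^2$, let $k=4m$ with $m\ge1$, and put
$$Y=\Sigma^kP=S^{k+8}\cup e^{k+16}.$$
We have $H^*(P;\mathbb Z)=\mathbb Z[u]/(u^3)$, where $u$ is chosen so that $p_2(P)=6u$ [BH, Theorem 19.4]. Orient $P$ by $u^2$, and let $\iota$ be the orientation class of $S^k$. Write $\operatorname{ph}$ for the Pontryagin character, and $J\colon\widetilde{KO}(X)\to[X,BG]$ for the map induced by $BO\to BG$.

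The group of relative smooth normal invariants of $P\times D^k$ is
$$\mathcal N=[P_+\wedge S^k,G/O]=\pi_k(G/O)\oplus[Y,G/O].$$
Let $\sigma\colon\mathcal N\to\mathbb Z$ be the surgery obstruction. Put
$$K=\ker\bigl(J\colon\widetilde{KO}(Y)\to[Y,BG]\bigr),\qquad T_k=\operatorname{coker}\bigl([Y,O]\to[Y,G]\bigr).$$
Let $\gamma\colon T_k\to[Y,G/O]$ be induced by $G\to G/O$, and let $\nu\colon\Theta_k\to\pi_k(G/O)$ be the Kervaire–Milnor homomorphism.

With Bernoulli numbers $B_1=\frac16,\ B_2=\frac1{30},\dots$, set
$$e_s=\frac{B_s}{4s}=\frac{n_s}{j_s}\ \text{ in lowest terms},\qquad h_s=2^{2s-2}(2^{2s-1}-1).$$
Let $\kappa_s=1$ for even $s$ and $\kappa_s=2$ for odd $s$. We abbreviate $\kappa=\kappa_m$ and, for the two cells of $Y$,
$$(e,n,j)=(e_{m+2},n_{m+2},j_{m+2}),\qquad (e',n',j')=(e_{m+4},n_{m+4},j_{m+4}).$$

**Theorem 1 (Mandal–Sarkar [MS]).**

**(a)** The group $\widetilde{KO}(Y)$ is free on classes $\alpha,\beta$ determined by
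$$\operatorname{ph}\alpha=\kappa\bigl(u+\tfrac1{240}u^2\bigr)\iota,\qquad\operatorname{ph}\beta=\kappa u^2\iota .$$
The number $(nj'-n'j)/240$ is an integer. Let $c$ be the unique solution of
$$n'c\equiv\frac{nj'-n'j}{240}\pmod{j'},\qquad0\le c<j'.$$
Then $\xi_1=j\alpha+c\beta$ and $\xi_2=j'\beta$ form a basis of $K$.

**(b)** Let $\xi_0\in\widetilde{KO}(S^k)$ have $\operatorname{ph}\xi_0=\kappa j_m\iota$. Any lifts $\tilde\xi_0\in\pi_k(G/O)$ and $\tilde\xi_1,\tilde\xi_2\in[Y,G/O]$ of the $\xi_i$ form a basis of $\mathcal N$ modulo torsion. Their surgery obstructions are, respectively,
$$\begin{aligned}
S&=(-1)^m\kappa\,h_mn_m,\\
A&=(-1)^m\kappa\Bigl[\tfrac{14}{15}h_{m+2}\,n+h_{m+4}\,e'\bigl(c+\tfrac j{240}\bigr)\Bigr],\\
U&=(-1)^m\kappa\,h_{m+4}\,n'.
\end{aligned}$$

**(c)** $T_k=[Y,G]$ if $k\equiv4\pmod 8$, and $T_k=[Y,G]/(\mathbb Z/2)$ if $k\equiv0\pmod8$.

**(d)** Write $d=\gcd(A,U)=\lambda A+\mu U$ with $\lambda,\mu\in\mathbb Z$, let $g=\gcd(S,d)$, and put
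$$\eta_1=\frac Ud\tilde\xi_1-\frac Ad\tilde\xi_2,\qquad\eta_2=\frac dg\tilde\xi_0-\frac Sg\bigl(\lambda\tilde\xi_1+\mu\tilde\xi_2\bigr).$$
There is an isomorphism
$$\mathbb Z^2\oplus T_k\oplus\Theta_k\;\cong\;\mathcal S^{\mathrm{DIFF}}_\partial(P\times D^k)$$
taking $(s,t,t_1,t_2)$ to the structure with normal invariant $s\eta_1+t\eta_2+\gamma(t_1)+\nu(t_2)$.

Parts (c) and (d) are the main theorem of [MS], their Theorem 1.1. Parts (a) and (b) construct the basis to which it refers. In their notation, $\alpha=\alpha_k$, $\beta=\alpha_k^2$, $\eta_i=\widetilde{\eta_{i,k}}$ and $D_s=(-1)^{s+1}8h_se_s$.

### Previous work and what is new

The only earlier proof I know is that of [MS]. Kalužný and Macko [KaM] treat the analogous problem for $\mathbb{CP}^n$. Krannich, Kupers and Randal-Williams [KKR] make the rational computation for $\mathbb{HP}^2\times D^4$.

The substance of Theorem 1 lies in (a) and (c), that is, in finding $\ker J$ on $Y$ and on $\Sigma Y$. The proof in [MS] does this in four stages:

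1. It computes the ring $KO(P)$ and normalizes a generator using the $e$-invariant of the Hopf map.
2. It finds $\ker J$ on $Y$ from a general criterion for fibre homotopy triviality in terms of Adams's class $\operatorname{sh}$.
3. It proves $240\mid nj'-n'j$ prime by prime, using Kummer's congruence.
4. It computes the Adams operations on $\Sigma Y$ and applies a second general description of $\ker J$.

Our proof omits all four. The Adams conjecture, read only on the bottom cell, shows that $K$ contains some element $j\alpha+c\beta$. This element gives a closed spin manifold, and the integrality of its $\hat A$-genus is equation (5) below. That equation proves the divisibility by $240$ and identifies $c$. For even $m$ it also shows that $c$ is odd, which gives (c).

Like [MS], we use surgery theory, the Adams conjecture and the order of the image of $J$ on spheres. In place of the two general descriptions of $\ker J$, we use the Atiyah–Hirzebruch integrality theorem and classical facts about spheres. No result of [MS] is assumed.

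Bounding $\ker J$ by integrality is an idea of Milnor–Kervaire [MK] and Atiyah–Hirzebruch [AH]. Lifting from a subcomplex by Adams operations is the idea behind the exactness results in [A2, §3]. The genus calculation in Step 1 follows [KKR]. Formulas (1) and (2) also appear in [MS], where (2) is used only for a later non-vanishing result.

Section 4, which is not needed for Theorem 1, contains one new statement: a closed formula for $g$.

## 2. Classical results used

Throughout, $s\ge1$ and $v_2$ is the $2$-adic valuation.

**(F1) Surgery** [W, Chapter 10; LM, Chapter 11]. The normal invariant is a group isomorphism $\mathcal S^{\mathrm{DIFF}}_\partial(P\times D^k)\cong\ker\sigma$, because $L_{k+17}(\mathbb Z)=0$.

Represent an element of $\mathcal N$, with underlying stable bundle $\xi$, by a normal map. Gluing $P\times D^k$ to its source and target gives a closed smooth manifold $M$ and a degree-one map $f\colon M\to P\times S^k$. Stably $TM=f^*(TP-\xi)$, and the surgery obstruction is $\operatorname{sign}(M)/8$. This is the sign convention of [KKR] and [MS].

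The map $\nu$ identifies $\Theta_k$ with the torsion subgroup of $\pi_k(G/O)$. Indeed, for $k\ge8$ the group $\Theta_k$ is finite and $0\to\Theta_k\to\pi_k(G/O)\to\mathbb Z$ is exact, while $\Theta_4=0$ and $\pi_4(G/O)=\mathbb Z$ [KeM, LM].

**(F2) Homotopy groups** (Bott [B], Serre). The character $\operatorname{ph}$ maps $\widetilde{KO}(S^{4s})$ isomorphically onto $\kappa_sH^{4s}(S^{4s};\mathbb Z)$, and $\pi_{4s-1}BO=0$. The group $\pi_{4s+1}BO$ is zero for odd $s$. For even $s$ it is $\mathbb Z/2$, generated by the composite of the Hopf map $S^{4s+1}\to S^{4s}$ with a generator of $\pi_{4s}BO$. The homotopy groups of $G$ are finite.

**(F3) Integrality** [AH]. If $W$ is a closed spin $4s$-manifold and $\zeta\in KO(W)$, then $\langle\hat A(TW)\operatorname{ph}\zeta,[W]\rangle\in\kappa_s\mathbb Z$.

**(F4) $J$ on spheres** [A2, A3, Q]. The kernel of $J$ on $\widetilde{KO}(S^{4s})\cong\mathbb Z$ is $j_s\mathbb Z$, and $J$ is injective on $\widetilde{KO}(S^{8s+1})$. Moreover $v_2(j_s)=3+v_2(s)$, so $n_s$ is odd. For any exponents $N_\ell\ge0$, the greatest common divisor of the integers $\ell^{N_\ell}(\ell^{2s}-1)$, $\ell\ge2$, divides $j_s$ [A2, Theorems 2.6 and 2.7].

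**(F5) The Adams conjecture** [Q]. For a finite complex $X$, a class $x\in\widetilde{KO}(X)$ and $\ell\ge2$, there is an $N$ with $J(\ell^N(\psi^\ell x-x))=0$. Here $\psi^\ell$ is a natural operation that acts on $\widetilde{KO}(S^{4s})$ as multiplication by $\ell^{2s}$ [A1, §5].

## 3. Proof of Theorem 1

### Step 1. Two genera

For $\xi\in\widetilde{KO}(P_+\wedge S^k)$, define $x_0,x_1,x_2\in\mathbb Q$ by
$$\operatorname{ph}\xi=\kappa\,(x_0+x_1u+x_2u^2)\,\iota .$$
Classes from $Y$ have $x_0=0$. Let $\operatorname{ph}_s$ denote the component of degree $4s$.

Let $F$ be a multiplicative class whose characteristic series has logarithm $\sum_s2f_sz^{2s}/(2s)!$. By the splitting principle, $\log F(\xi)=\sum_sf_s\operatorname{ph}_s\xi$. Since $\iota^2=0$, this gives
$$F(-\xi)=1-\sum_sf_s\operatorname{ph}_s\xi .$$
For $\hat A$ the series is $Q(z)=\frac{z/2}{\sinh(z/2)}$, and $f_s=(-1)^se_s$. For $L$ it is $z/\tanh z=Q(2z)^2/Q(4z)$, so $f_s=(-1)^{s+1}8h_se_s$.

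From $p_1(P)=0$, $p_2(P)=6u$ and $\operatorname{sign}P=1$ we get
$$L(TP)=1+\tfrac{14}{15}u+u^2,\qquad\hat A(TP)\equiv1-\tfrac1{240}u\pmod{u^2}.$$
The $F$-genus of the manifold $M$ in (F1) is $\langle F(TP)F(-\xi),[P\times S^k]\rangle$. Hence, using the signature theorem for the first formula,
$$\sigma=(-1)^m\kappa\bigl(h_me_mx_0+\tfrac{14}{15}h_{m+2}\,e\,x_1+h_{m+4}\,e'x_2\bigr),\tag{1}$$
$$\hat A(M)=(-1)^{m+1}\kappa\bigl(e'x_2-\tfrac1{240}e\,x_1\bigr)\qquad\text{if }x_0=0.\tag{2}$$

Now apply (F3) twice. Taking $W=P\times S^k$ and $\zeta=\xi$ gives
$$x_2-\tfrac1{240}x_1\in\mathbb Z\qquad\text{for }\xi\in\widetilde{KO}(Y).\tag{3}$$
If $\xi\in K$, then $\xi$ lifts to $\mathcal N$ and so gives a manifold $M$. It is spin, because its stable tangent bundle is pulled back from the $3$-connected space $P\times S^k$. Taking $W=M$ and $\zeta=1$ gives
$$e'x_2-\tfrac1{240}e\,x_1\in\mathbb Z\qquad\text{for }\xi\in K.\tag{4}$$

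### Step 2. Proof of (a)

Since $\pi_{k+9}BO$ is finite and $\pi_{k+15}BO=0$, the cells of $Y$ give an exact sequence
$$0\to\widetilde{KO}(S^{k+16})\to\widetilde{KO}(Y)\to\widetilde{KO}(S^{k+8})\to0 .$$
Thus $\widetilde{KO}(Y)$ has a basis $\alpha,\beta$, where $\beta$ comes from the top cell and has $(x_1,x_2)=(0,1)$, and $\alpha$ has $x_1=1$. By (3), adding a multiple of $\beta$ to $\alpha$ makes its second coordinate $x_2=\frac1{240}$. This is the stated basis. The $\alpha$-coefficient of a class is its restriction to the bottom cell.

By (F4), $\xi_2=j'\beta$ lies in $K$. By (F5), for each $\ell\geq2$ the group $K$ contains a class $\ell^{N_\ell}(\psi^\ell\alpha-\alpha)$, whose $\alpha$-coefficient is $\ell^{N_\ell}(\ell^{2m+4}-1)$. By (F4), some integer combination of these has $\alpha$-coefficient $j$. Subtracting a multiple of $\xi_2$, we find
$$\xi_1=j\alpha+c\beta\in K\qquad\text{for some }0\le c<j'.$$

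These two independent classes generate $K$. Indeed, the $\alpha$-coefficient of any class in $K$ is divisible by $j$, by (F4) on the bottom cell. Subtracting a multiple of $\xi_1$ leaves a class $y\beta\in K$. Then (4) says that $e'y\in\mathbb Z$, that is, $j'\mid y$.

Finally, apply (4) to $\xi_1$. It says that $w=e'\bigl(c+\frac j{240}\bigr)-\frac n{240}$ is an integer. Multiplying by $j'$ gives
$$\boxed{\;n'c-j'w=\frac{nj'-n'j}{240}\;}\tag{5}$$
So the right side is an integer and $c$ solves the stated congruence. The solution is unique because $\gcd(n',j')=1$.

### Step 3. Proof of (c)

By adjunction, $[Y,O]\to[Y,G]$ is the map $J$ on $\widetilde{KO}(\Sigma Y)$. Consider the exact sequence
$$\pi_{k+17}BO\to\widetilde{KO}(\Sigma Y)\xrightarrow{\ i^*\ }\pi_{k+9}BO\to\pi_{k+16}BO=\mathbb Z .$$
If $m$ is odd, it gives $\widetilde{KO}(\Sigma Y)=0$, and we are done.

Let $m$ be even. Then $i^*$ maps onto $\pi_{k+9}BO=\mathbb Z/2$, so it suffices to prove $\ker J=\ker i^*$. We have $\ker J\subseteq\ker i^*$, since $J$ is injective on the bottom cell by (F4).

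For the converse, note that exactly one of the even numbers $m+2$, $m+4$ is divisible by $4$. So one of $v_2(j),v_2(j')$ equals $4$ and the other is larger. As $n$ and $n'$ are odd, the right side of (5) is odd. As $j'$ is even, **$c$ is odd**.

Let $H\colon\Sigma Y\to Y$ be the smash product of $\mathrm{id}_P$ with the Hopf map $S^{k+1}\to S^k$. That map has order two, so $2H^*=0$. By (F2) on the top cell, $H^*\beta$ generates $\ker i^*$. Since $j$ is even and $c$ is odd,
$$H^*\beta=H^*(j\alpha+c\beta)=H^*\xi_1 .$$
This class lies in $\ker J$ because $\xi_1$ does. Hence $\ker i^*\subseteq\ker J$.

### Step 4. Proof of (b) and (d)

The fibration $G/O\to BO\to BG$ gives exact sequences
$$0\to T_k\xrightarrow{\gamma}[Y,G/O]\to K\to0,\qquad0\to\Theta_k\xrightarrow{\nu}\pi_k(G/O)\to\mathbb Z\xi_0\to0 .$$
In the second, the image is given by (F4). The kernel is finite by (F2), so it is the torsion subgroup, which is $\Theta_k$ by (F1). Both quotients are free, so
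$$\mathcal N=\mathbb Z\tilde\xi_0\oplus\mathbb Z\tilde\xi_1\oplus\mathbb Z\tilde\xi_2\oplus\gamma(T_k)\oplus\nu(\Theta_k).$$
The last two summands are finite, so $\sigma$ vanishes on them. The coordinates $(x_0,x_1,x_2)$ of $\xi_0,\xi_1,\xi_2$ are
$$(j_m,0,0),\qquad\bigl(0,j,c+\tfrac j{240}\bigr),\qquad(0,0,j').$$
Substituting them in (1) gives $S,A,U$. This proves (b).

The classes $\eta_1,\eta_2$ lie in $\ker\sigma$ by their definition, and they are independent because $U\ne0$. Suppose $\sum a_i\tilde\xi_i\in\ker\sigma$, so that $a_0S+a_1A+a_2U=0$. Then $d\mid a_0S$, so $d/g$ divides $a_0$. After subtracting a multiple of $\eta_2$ we may assume $a_0=0$. Since $A/d$ and $U/d$ are coprime, what remains is a multiple of $\eta_1$. Therefore
$$\ker\sigma=\mathbb Z\eta_1\oplus\mathbb Z\eta_2\oplus\gamma(T_k)\oplus\nu(\Theta_k),$$
and (d) follows from (F1). $\qquad\blacksquare$

## 4. A complement: the image of the surgery obstruction

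By Theorem 1(b), the image of $\sigma$ is $g\mathbb Z$, where $g=\gcd(S,A,U)$. Mandal and Sarkar determine $v_2(g)$ [MS, Theorem 1.4], while their description of the odd part involves $c$. Equation (5) recovers their result and eliminates $c$.

Put $b_s=\kappa_sh_sn_s$. For $s\ge2$ this is the order of the Kervaire–Milnor group $bP_{4s}$.

**Theorem 2.** For every $m\geq1$,
$$g=\gcd(b_m,b_{m+2},b_{m+4}).$$
In particular, $v_2(g)$ is $2m-2$ for even $m$ and $2m-1$ for odd $m$, so $\sigma$ is not surjective.

*Proof.* We have $S=\pm b_m$ and $U=\pm b_{m+4}$. Substituting $e'(c+\frac j{240})=w+\frac n{240}$ in the formula for $A$ gives
$$(-1)^mA=\tfrac{14}{15}b_{m+2}+\kappa h_{m+4}\bigl(w+\tfrac n{240}\bigr)=\kappa\bigl[2^{2m+2}(2^{2m+4}-1)\,n+h_{m+4}\,w\bigr].\tag{6}$$
We compare the two greatest common divisors at each prime $p$.

*Case $p=2$.* By (6) and the definitions, $A$, $b_{m+2}$ and $b_{m+4}$ are divisible by $2^{2m+2}\kappa$. So both sides have valuation $v_2(b_m)=2m-2+v_2(\kappa)$.

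*Case $p\ge11$.* Equation (5) reads $n'(240c+j)=j'(240w+n)$, so $n'$ divides $240w+n$. Then (6) gives
$$240A\equiv\pm224\,b_{m+2}\pmod{b_{m+4}}.$$
Since $p$ divides neither $240$ nor $224$, the two sides have the same $p$-adic valuation.

*Case $p\in\{3,5,7\}$.* We claim that $p$ divides no $n_s$. If $p-1$ divides $2s$, then $p\mid j_s$ by the von Staudt–Clausen theorem. Otherwise Kummer's congruence gives $e_s\equiv\pm e_r\pmod p$, where $2r\equiv2s\pmod{p-1}$ and $0<2r<p-1$. (See [IR, Chapter 15] for both results.) Here $e_r$ is $\frac1{24}$ with $p\in\{5,7\}$, or $\frac1{240}$ with $p=7$, and so is a unit modulo $p$. This proves the claim.

The numbers $2^{2m-1}-1$ and $2^{2m+7}-1$ are coprime, because their exponents are. Hence $p\nmid\gcd(b_m,b_{m+4})$, and $p$ divides neither side. $\qquad\blacksquare$

**Example.** For $k=4$ we have $e=\frac1{504}$ and $e'=\frac1{264}$. Equation (5) becomes $c-264w=-1$, so $c=263$ and $w=1$. Then $(S,A,U)=(-2,-263648,-261632)$ and $g=2$.
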